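\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newcommand{\claw}{K_{1,3}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}

\title{The forbidden subgraph problem for Hamilton-connectedness
of $3$-connected claw-free graphs is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The pairs of connected forbidden subgraphs that make all large $3$-connected
graphs Hamilton-connected are known up to one case. We show that this
classification cannot be extended to all finite families. There is a fixed
finite family $\cF$, containing the claw, such that no algorithm decides for
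a connected graph $Y$ whether every sufficiently large $3$-connected
$(\cF\cup\{Y\})$-free graph is Hamilton-connected. The graphs $Y$ with this
property cannot even be enumerated. If the whole family is the input, the
problem is also undecidable when no exceptional graphs are allowed. The same
results hold for hamiltonicity. For $4$-connected graphs, these problems are
decidable if and only if the Matthews--Sumner conjecture is true.
\end{abstract}

\section{Terminology and notation}

Graphs are finite and simple. Multiple edges arise only from contractions,
and loops created by a contraction are discarded. For $X\subset V(G)$, we
write $d_G(X)$ for the number of edges with exactly one end in $X$. The
\emph{ball} $B_G(x,r)$ is the subgraph induced by the vertices at distance
at most $r$ from $x$; isomorphisms of balls are required to preserve the
center. By $L(H)$ we denote the line graph of $H$, and by $S(H)$ the graph
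obtained by subdividing every edge of $H$ once.

A graph is \emph{Hamilton-connected} if any two of its vertices are the ends
of a hamiltonian path. It is \emph{$\cF$-free} if none of its induced
subgraphs is isomorphic to a member of $\cF$. The \emph{claw} is $\claw$.

The \emph{clique chain} $\Lambda(n_1,\ldots,n_k;p)$ consists of disjoint
complete graphs $K_{n_1},\ldots,K_{n_k}$ and $k-1$ vertex-disjoint paths of
length $p$ with new interior vertices, the $j$-th path joining $K_{n_j}$ to
$K_{n_{j+1}}$. In particular, the generalized hourglass $\Gamma_p$ is
$\Lambda(3,3;p)$.

A set $A$ of positive integers is a \emph{$\Sigma_2$-set} if there is a
deterministic Turing machine with a distinguished state $q$ such that
$i\in A$ if and only if the run on the unary input $i$ visits $q$ only
finitely many times. This is one of the standard descriptions of the class
$\Sigma^0_2$; see \cite{Soare}. The class contains all recursively enumerable
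sets, their complements, and sets that are of neither kind.

\section{Introduction and main results}

Which finite families of forbidden induced subgraphs force a hamiltonian
property? For hamiltonicity of $2$-connected graphs, the pairs were
determined by Bedrossian \cite{Bed} and, for graphs of large order, by
Faudree and Gould \cite{FG}. Triples were studied in \cite{Bro02,FGJ}, among
other papers. For Hamilton-connectedness of $3$-connected graphs, Broersma
et al.\ \cite{BFHTV} showed that a nontrivial pair must contain the claw.
The latest step in the classification of the second graph is due to Kabela,
Ryj\'a\v{c}ek, Skyvov\'a and Vr\'ana.

\begin{known}[\cite{KRSV}]
All $3$-connected $\{\claw,\Gamma_3\}$-free graphs are Hamilton-connected.
\end{known}

As explained in \cite{KRSV}, this leaves only the pair $\{\claw,\Gamma_5\}$,
for which a graph on $20$ vertices has to be excluded.

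We do not settle that pair. We consider instead the general problem behind
the classification, and show that it has no algorithmic solution. For an
integer $\kappa$, we state it in two versions. In both, the input is a finite
family $\cF$ of connected graphs with $\claw\in\cF$.
\begin{itemize}
\item $\mathrm P(\kappa)$: Is every $\kappa$-connected $\cF$-free graph
Hamilton-connected?
\item $\mathrm P_\infty(\kappa)$: Is every sufficiently large
$\kappa$-connected $\cF$-free graph Hamilton-connected?
\end{itemize}
Our main result says that $\mathrm P_\infty(3)$ is undecidable even when
only one forbidden graph varies.

\begin{theorem}\label{thm-main}
There is a finite family $\cF$ of connected graphs, with $\claw\in\cF$, such
that no algorithm decides, for a given connected graph $Y$, whether every
sufficiently large $3$-connected $(\cF\cup\{Y\})$-free graph is
Hamilton-connected. Neither the set of all such $Y$ nor its complement is
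recursively enumerable. This remains true if $Y$ is restricted to clique
chains.
\end{theorem}

\begin{theorem}\label{thm-all}
The problem $\mathrm P(3)$ is undecidable.
\end{theorem}

Matthews and Sumner \cite{MS} conjectured that every $4$-connected claw-free
graph is hamiltonian. Our construction adds a statement of a different kind
to the list of its equivalent forms.

\begin{theorem}\label{thm-MS}
The following statements are equivalent:
\begin{itemize}
\item[$(i)$] the Matthews--Sumner conjecture is true,
\item[$(ii)$] $\mathrm P(4)$ is decidable,
\item[$(iii)$] $\mathrm P_\infty(4)$ is decidable.
\end{itemize}
\end{theorem}

All three theorems also hold with ``hamiltonian'' in place of
``Hamilton-connected''. They are proved, in both versions, in
Section~\ref{sec-proof}.

Representing a computation by a locally checkable grid is a classical idea
from the domino problem \cite{Berger}. The closest use of it that we know
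for finitely many forbidden induced subgraphs is Braunfeld's proof that the
joint embedding property is undecidable \cite{Braunfeld}. The use of the
Petersen graph to obtain nonhamiltonian $3$-connected line graphs is also
standard.

Two difficulties are specific to our setting. First, forbidding subgraphs
cannot by itself force any part of a computation to be present. We force it
by means of vertices of degree exactly $\kappa$. Second, local rules also
admit cylinders and tori, which represent no computation. Our encoding makes
all the corresponding graphs Hamilton-connected.

Section~\ref{sec-prelim} contains the results we quote and two auxiliary
constructions. The encoding is developed in Section~\ref{sec-models}.
Section~\ref{sec-concluding} gives some consequences and some decidable
cases.

\section{Preliminaries}\label{sec-prelim}

\subsection{Line graphs and trails}

A graph is \emph{essentially $\kappa$-edge-connected} if every edge-cut that
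leaves an edge on each side has at least $\kappa$ edges. A noncomplete line
graph $L(H)$ is $\kappa$-connected exactly when $H$ is essentially
$\kappa$-edge-connected. If $M$ is $3$-edge-connected, then $S(M)$ is
essentially $3$-edge-connected. A closed trail is \emph{dominating} if it
contains an end of every edge.

\begin{known}[\cite{HNW}]\label{known-HNW}
If $H$ has at least three edges, then $L(H)$ is hamiltonian if and only if
$H$ has a dominating closed trail.
\end{known}

For $e,f\in E(M)$, let $M(e,f)$ arise from $M$ by subdividing $e$ and $f$
with vertices $v_e$ and $v_f$, where $v_e=v_f$ if $e=f$. The graph $M$ is
\emph{strongly spanning trailable} if $M(e,f)$ has a spanning
$(v_e,v_f)$-trail for all $e,f$. We need the following special case of a
theorem on cores of graphs.

\begin{known}[\cite{Shao}; see also {\cite[Section 3]{KRSV}}]\label{known-SST}
If $M$ is $3$-edge-connected and strongly spanning trailable, then $L(M)$
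and $L(S(M))$ are Hamilton-connected.
\end{known}

The next statement is the part of Catlin's reduction method that concerns
short cycles.

\begin{known}[\cite{Catlin}]\label{known-Catlin}
Suppose that a graph can be reduced to one vertex by repeatedly contracting
cycles of length $2$ or $3$. Then it has a spanning $(x,y)$-trail for all
vertices $x,y$, possibly equal.
\end{known}

\begin{known}[\cite{FJ,R97,RV11}]\label{known-equiv}
The Matthews--Sumner conjecture is equivalent to each of the following
statements:
\begin{itemize}
\item[$(i)$] every $4$-connected claw-free graph is Hamilton-connected,
\item[$(ii)$] every essentially $4$-edge-connected cubic graph has a
dominating cycle.
\end{itemize}
\end{known}

\subsection{Obstacles}

For $\kappa\in\{3,4\}$, a \emph{$\kappa$-obstacle} is a triangle-free graph
$D$ with a vertex $z$ of degree $\kappa$ such that all other vertices have
degree $3$, the graph $D-z$ is connected, and
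\begin{itemize}
\item[(O1)] $d_D(X)\geq\kappa$ for every $X\subset V(D)\setminus\{z\}$ with
$|X|\geq2$,
\item[(O2)] $D$ has no spanning closed trail if $\kappa=3$, and no
dominating closed trail if $\kappa=4$.
\end{itemize}
The Petersen graph is a $3$-obstacle.

\begin{lemma}\label{lem-obstacle}
If the Matthews--Sumner conjecture is false, then there is a $4$-obstacle.
\end{lemma}

\begin{proof}
By Theorem~\ref{known-equiv}, some essentially $4$-edge-connected cubic
graph $J$ has no dominating cycle. Since $J$ is not $K_4$, it is
triangle-free. Fix $uv\in E(J)$ and set $F=J-u-v$. Call the four distinct
neighbors of $u$ and $v$ in $F$ \emph{terminals}.

Every $X\subset V(F)$ with $|X|\geq2$ satisfies $d_J(X)\geq4$. Hence
$d_F(X)\geq2$ for every nonempty $X\subset V(F)$ with at most two terminals.
It follows that $F$ is $2$-edge-connected.

Let $T$ be the Cartesian product of two triangles, viewed as a $3\times3$
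toroidal grid, and let $z\in V(T)$. Construct $D$ by replacing every vertex
of $T-z$ with a copy of $F$. Attach the two horizontal edges to the two
terminals adjacent to $u$, and the two vertical edges to the two terminals
adjacent to $v$. Then $D$ is triangle-free, it has the required degrees,
and $D-z$ is connected.

Let $X$ be as in (O1). If $X$ lies in one copy of $F$, then
$d_D(X)=d_J(X)\geq4$, so suppose it does not. If $X$ splits at least two
copies, each of them contributes two edges to the cut. If $X$ splits exactly
one, this copy contributes two edges, and two more are present because $T$
minus a vertex is $2$-edge-connected. If $X$ splits no copy, we use the
$4$-edge-connectivity of $T$. This proves (O1).

Suppose that $C$ is a dominating closed trail of $D$. It meets every copy of
$F$ in one or two disjoint paths between terminals, and these paths dominate
the edges of the copy. Suppose one of them joins a neighbor of $u$ to a
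neighbor of $v$. If it is the only path, we close it through $uv$. If there
are two paths, we join them through $u$ and through $v$. In both cases we
obtain a dominating cycle of $J$, a contradiction.

Thus the closed trail of $T$ corresponding to $C$ can turn only at $z$. It
is contained in the union of one row and one column, so $C$ misses a copy of
$F$. This contradiction proves (O2).
\end{proof}

\subsection{Computations as colored graphs}\label{subsec-grids}

Fix a $\Sigma_2$-set $A$, together with a machine and a state $q$ as in the
definition. For $1\leq i<N$, let $w(i,N)$ be the word over $\{0,1,2\}$
obtained by concatenating the blocks
\[
2\,1^j\,2\,0\qquad(j=1,\ldots,N,\ j\neq i)
\]in increasing order. Here $1^j$ stands for $j$ symbols $1$. The word
$w(i,N)$ determines both $i$ and $N$. Let $\cW$ be the set of all $w(i,N)$
such that the machine on input $i$ is in state $q$ after $N$ steps. Then
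\begin{equation}\label{eq-A}
i\in A\iff w(i,N)\in\cW\text{ for only finitely many }N.
\end{equation}

Simulating $N$ steps takes space $O(N)$, so $\cW$ is recognized by a
deterministic linear bounded automaton. As usual, we record its head and
state in the tape symbols. We obtain a finite alphabet
$\Sigma\supset\{0,1,2,\top\}$ and a function
\[
\varphi:(\Sigma\cup\{\#\})\times\Sigma\times(\Sigma\cup\{\#\})
\to\Sigma\setminus\{0,1,2\}
\]
with the following property. Let $\Phi$ act on words by replacing each
symbol $b$ with $\varphi(a,b,c)$, where $a$ and $c$ are its left and right
neighbors and $\#$ stands for a missing neighbor. Then a nonempty word $w$
over $\{0,1,2\}$ belongs to $\cW$ if and only if some $\Phi^n(w)$ begins
with $\top$. (The first application of $\Phi$ places the head at the left
end. On acceptance, the head returns there and writes $\top$.)

We consider graphs in which every vertex is either \emph{special} or
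\emph{ordinary}. An ordinary vertex has a \emph{color}
$(a,x,y)\in\Sigma\times\mathbb Z_3\times\mathbb Z_3$, consisting of its
\emph{symbol} $a$ and its \emph{position} $(x,y)$. A neighbor in position
$(x+1,y)$, $(x-1,y)$, $(x,y+1)$ or $(x,y-1)$ is called \emph{right},
\emph{left}, \emph{upper} or \emph{lower}, respectively. A connected graph
$Q$ of this kind is \emph{valid} if it satisfies the following rules.
\begin{itemize}
\item[(R1)] Every neighbor of an ordinary vertex is right, left, upper,
lower or special, and there is at most one of each kind. A special vertex
has exactly one neighbor. That neighbor is ordinary, is in position $(0,0)$,
and has no left and no lower neighbor.
\item[(R2)] Suppose that $v$ has a neighbor $u$ in a horizontal direction
$\alpha$ and a neighbor $u'$ in a vertical direction $\beta$. Then the
$\beta$-neighbor of $u$ and the $\alpha$-neighbor of $u'$ exist and coincide.
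\item[(R3)] An ordinary vertex with no lower neighbor has its symbol in
$\{0,1,2\}$. If an ordinary vertex has symbol $b$, and its left and right
neighbors have symbols $a$ and $c$ (or $\#$, if missing), then its upper
neighbor, if there is one, has symbol $\varphi(a,b,c)$.
\item[(R4)] An ordinary vertex with no left neighbor has symbol $\top$ if
and only if it has no upper neighbor.
\end{itemize}
By (R1), a valid graph has maximum degree at most $4$.

For $w\in\cW$, let $n$ be the least integer such that $\Phi^n(w)$ begins
with $\top$. Let $Q(w)$ be the rectangular grid whose rows, from the bottom,
carry the words $w,\Phi(w),\ldots,\Phi^n(w)$, with one special vertex
attached to its lower left corner. Positions are the coordinates modulo $3$.

\begin{lemma}\label{lem-grid}
The valid graphs that contain a special vertex are exactly the graphs
$Q(w)$, $w\in\cW$.
\end{lemma}

\begin{proof}
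Every $Q(w)$ is valid. Conversely, let $Q$ be valid and let $o$ be the
neighbor of a special vertex. Moving to the right neighbor is an injective
partial map, and $o$ is not in its image. Therefore the walk to the right
from $o$ never repeats a vertex, and it stops after $m$ steps, say.
Similarly, the walk upwards from $o$ stops after $n$ steps.

Apply (R2) at both ends of a horizontal edge. It shows that either both ends
have an upper neighbor or neither does, and that these neighbors are again
horizontally adjacent. The same holds for lower neighbors, and with the two
axes exchanged. By induction we obtain vertices $v_{x,y}$,
$0\leq x\leq m$, $0\leq y\leq n$, with $v_{0,0}=o$, whose ordinary
neighbors are exactly those prescribed by the grid.

These vertices are distinct, because $x$ and $y$ are the numbers of steps
that can be made from $v_{x,y}$ to the left and downwards. By (R1) and
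connectivity, the only other vertex of $Q$ is the special neighbor of $o$.
By (R3), the rows carry $w,\Phi(w),\ldots,\Phi^n(w)$ for some word $w$ over
$\{0,1,2\}$. By (R4), only the last row begins with $\top$. Thus $w\in\cW$
and $Q=Q(w)$.
\end{proof}

\section{Models}\label{sec-models}

Throughout this section, we keep the notation of
Subsection~\ref{subsec-grids} and fix $\kappa\in\{3,4\}$ and a
$\kappa$-obstacle $D$.

Assign distinct integers $s(c)\geq100$ to the colors $c$ so that, for some
integer $t$,
\begin{itemize}
\item the nine colors with symbol $1$ receive $t,\ldots,t+8$,
\item the nine colors with symbol $2$ receive $t+9,\ldots,t+17$,
\item all other colors receive numbers smaller than $t$.
\end{itemize}

A \emph{model} of a valid graph $Q$ is any graph $M$ obtained by replacing
the vertices of $Q$ with disjoint \emph{pieces}, as follows.
\begin{itemize}
\item[(M1)] An ordinary vertex of color $c$ and degree $d$ is replaced with
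a \emph{wheel piece}. This is a wheel with $s(c)$ spokes in which $\kappa d$
edges of the rim are subdivided once. Its center is the \emph{hub}, the
neighbors of the hub are \emph{spoked}, and the subdividing vertices are
\emph{ports}. We require at least six spoked vertices between any two
consecutive ports on the rim.
\item[(M2)] A special vertex is replaced with a copy of $D-z$, called an
\emph{obstacle piece}. Its ports are the $\kappa$ neighbors of $z$.
\item[(M3)] Every edge of $Q$ is replaced with $\kappa$ edges, called
\emph{links}, between ports of the two corresponding pieces. Every port is
incident with exactly one link.
\end{itemize}
Since $6\kappa d\leq96$, every valid graph has a model, and clearly it has
only finitely many. All vertices of a model other than hubs have degree $3$.
Set
\[
H(M)=\begin{cases}S(M)&\text{if }\kappa=3,\\ M&\text{if }\kappa=4,\end{cases}
\qquad G(M)=L(H(M)).
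\]
Let $\cG$ be the class of all graphs $G(M)$, where $M$ is a model of a valid
graph.

On each rim we fix an orientation. A link between two wheel pieces extends
to a path of length $5$ between their hubs: from each of its two ports, go
to the next vertex on the rim and then along its spoke. We call this a
\emph{standard path}. Standard paths for different links share only hubs.

\subsection{Hamiltonian properties}

\begin{lemma}\label{lem-conn}
Every model is $3$-edge-connected, and every graph in $\cG$ is
$\kappa$-connected.
\end{lemma}

\begin{proof}
Let $M$ be a model, and let $X$ be a nonempty proper subset of $V(M)$ with
$d_M(X)<\kappa$. The hubs of two adjacent wheel pieces are joined by
$\kappa$ edge-disjoint standard paths. Hence all hubs are on the same side
of the cut, and we may assume that $X$ contains none.

Let $X'$ be the vertex set of a component of the subgraph induced by $X$.
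Then $d_M(X')<\kappa$. We show that $|X'|=1$. If $X'$ lies in an obstacle
piece, this follows from (O1).

Otherwise $X'$ meets a rim. It contains no whole rim, because the spokes
would be in the cut. Every maximal subpath of a rim within $X'$ contributes
two edges to the cut, so there is exactly one such subpath $P$. It has at
most one spoked vertex, and hence at most one port. Suppose that $X'$ also
contains vertices of an obstacle piece. By (O1), at least three edges leave
the set of these vertices, and at most one of them goes to $P$. Then
$d_M(X')\geq4$, a contradiction. Hence $X'=V(P)$ and $d_M(X')=2+|X'|$, which
gives $|X'|=1$.

Every component therefore contributes three edges to the cut. This forces
$\kappa=4$, $|X|=1$ and $d_M(X)=3$. Thus $M$ is $3$-edge-connected, and it
is essentially $4$-edge-connected if $\kappa=4$.
\end{proof}

\begin{lemma}\label{lem-ham}
Let $M$ be a model of a valid graph $Q$.
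\begin{itemize}
\item[$(i)$] If $Q$ has a special vertex, then $G(M)$ is not hamiltonian.
\item[$(ii)$] If $Q$ has no special vertex, then $G(M)$ is
Hamilton-connected.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Otherwise $H(M)$ has a dominating closed trail by
Theorem~\ref{known-HNW}. If $\kappa=3$, this trail contains every vertex $v$
of $M$. Indeed, if it missed $v$, it would have to pass through an adjacent
subdividing vertex, and hence through $v$. Thus $M$ has a spanning closed
trail if $\kappa=3$, and a dominating closed trail if $\kappa=4$.
Contracting everything outside an obstacle piece to one vertex gives a trail
of the same kind in $D$, contrary to (O2).

\smallskip
$(ii)$ Let $e,f\in E(M)$. By Lemma~\ref{lem-conn} and
Theorems~\ref{known-SST} and~\ref{known-Catlin}, it suffices to reduce
$M(e,f)$ to one vertex by contracting cycles of length at most $3$. It is
enough to merge the vertices of $M$, since any remaining subdividing vertex
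then lies on a $2$-cycle. We repeatedly use the following observation.
\begin{itemize}
\item[$(*)$] Suppose that two edges at a vertex $x$, not both subdivided,
lead to vertices that have already been merged into one. Then $x$ can be
merged with them.
\end{itemize}

\noindent\textbf{Case 1:} \emph{No vertex of degree $3$ is incident with two
subdivided edges.}

Consider a maximal path of spoked vertices on a rim. With the hub it forms
at least five triangles, and an edge lies in at most two of them. So one of
these triangles has no subdivided edge, and we contract it. By $(*)$, we
merge the rest of the path with the hub, one vertex at a time. After doing
this for all such paths, we merge the ports by $(*)$.

Each piece is now one vertex. Of the $\kappa\geq3$ links between two
adjacent pieces, at least one is not subdivided. With any other of these
links it forms a cycle of length at most $3$. Since $Q$ is connected, all
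pieces can be merged.

\smallskip
\noindent\textbf{Case 2:} \emph{The edges $e$ and $f$ are distinct and meet
at a vertex $x$ of degree $3$.}

No edge of $M-x$ is subdivided. In each piece, contract a triangle that
avoids $x$, and then follow the rim in both directions, stopping at $x$. The
next spoked vertex is always joined to the contracted vertex both by its
spoke and by a rim path of length at most $2$, so it can be merged. In this
way we merge with the hub all vertices of the piece, except for $x$ and
possibly one port adjacent to $x$. The latter exception occurs only if $x$
is spoked.

At most one port has been left out in the whole graph. Any two adjacent
pieces are therefore still joined by two links, and they can be merged.
Finally, we apply $(*)$ to the remaining port adjacent to $x$, if there is
one, and then to $x$.
\end{proof}

\subsection{A description by forbidden subgraphs}

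\begin{lemma}\label{lem-local}
There is an integer $r$ with the following property. If $G$ is connected and
every ball of radius $r$ in $G$ is isomorphic to a ball of radius $r$ in
some member of $\cG$, then $G\in\cG$.
\end{lemma}

\begin{proof}
We describe a test for membership of a connected graph $G$ in $\cG$.

(1) Call a maximal clique of $G$ a \emph{star} if it shares no edge with a
larger clique. Check that every vertex lies in exactly two stars and every
edge in exactly one. Then $G=L(H)$, where the vertices of $H$ are the stars.

In $G(M)$, the stars are precisely the sets of edges at the vertices of
$H(M)$. Indeed, the only other maximal cliques come from triangles of
$H(M)$. Such a triangle contains a hub, so its clique shares an edge with
the larger clique of that hub.

(2) If $\kappa=4$, set $M=H$. If $\kappa=3$, check that $H$ has no
$4$-cycle and that every edge has exactly one end of degree $2$; then
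$H=S(M)$ for a graph $M$. Check that $M$ has minimum degree at least $3$.

(3) Call the vertices of $M$ of degree at least $4$ hubs, and check that any
two are at distance at least $5$. For every hub, check that its degree is
$s(c)$ for some color $c$, and that its ball of radius $2$ is a wheel piece
as in (M1). Delete all these pieces, and check that each remaining component
is a copy of $D-z$.

(4) Check that any two pieces are joined by no edge or by exactly $\kappa$
edges. Since all vertices other than hubs have degree $3$, each port is
incident with exactly one such edge, and no other vertex is.

(5) Contract the pieces and identify parallel edges, obtaining a graph $Q$.
The color of each ordinary vertex is determined by the degree of its hub.
Check (R1)--(R4).

A connected graph passes the test if and only if it belongs to $\cG$. Each
check concerns a bounded neighborhood of one vertex. In step (3), a
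component with too many vertices is detected within distance $|V(D)|$ of any
of its vertices. In step (5), the rules involve only pieces at distance at
most $2$ in $Q$, and the pieces have bounded diameter. The objects used in
each step are likewise determined by balls of bounded radius in $G$. Hence,
for sufficiently large $r$, the first check that fails is witnessed by a
ball of radius $r$ that occurs in no member of $\cG$.
\end{proof}

Lemma~\ref{lem-local} concerns whole balls, whereas forbidden subgraphs only
allow us to embed a ball into a member of $\cG$. The minimum degree closes
this gap.

Call a vertex of $G(M)$ \emph{tight} if the corresponding edge of $H(M)$ is
not incident with a hub. Let $\ell$ be an upper bound on the number of edges
of $H(M)$ within one wheel piece, over all models $M$. We have the following
facts.
\begin{itemize}
\item[(T1)] Every tight vertex has degree exactly $\kappa$.
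\item[(T2)] The other vertices form disjoint cliques with no edges between
them, and each of these vertices has a tight neighbor.
\item[(T3)] Two tight vertices at distance $d$ are joined by a path of tight
vertices of length at most $\ell d$.
\end{itemize}
The first two are immediate from the construction. For (T3), replace every
passage through the clique of a hub with a detour along its rim.

\begin{lemma}\label{lem-family}
\begin{itemize}
\item[$(i)$] There is a finite family $\cF$ of connected graphs, with
$\claw\in\cF$, such that all members of $\cG$ are $\cF$-free, and every
$\kappa$-connected $\cF$-free graph is complete or belongs to $\cG$.
\item[$(ii)$] No member of $\cG$ is isomorphic to a proper induced subgraph
of a member of $\cG$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Let $\Delta$ bound the degrees of all members of $\cG$, let $r$ be
given by Lemma~\ref{lem-local}, and set $R=\ell(r+3)+3$. Let $\cF$ consist
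of all connected graphs on at most $1+\Delta+\cdots+\Delta^R$ vertices that
are not induced subgraphs of any member of $\cG$. Then $\claw\in\cF$, and
all members of $\cG$ are $\cF$-free.

Let $G$ be a noncomplete $\kappa$-connected $\cF$-free graph, and let
$x\in V(G)$. A vertex with $\Delta+1$ of its neighbors would induce a member
of $\cF$, so $G$ has maximum degree at most $\Delta$. Therefore $B_G(x,R)$
is isomorphic to an induced subgraph of some $G'\in\cG$, and we identify it
with that subgraph. As $G$ has minimum degree at least $\kappa$, (T1) gives
the following.
\begin{itemize}
\item[$(**)$] If a vertex of $B_G(x,R-1)$ is tight in $G'$, then it has the
same neighbors in $G$ and in $G'$.
\end{itemize}

The ball $B_G(x,2)$ contains a tight vertex $x_0$. Otherwise it would be a
clique by (T2), and $G$ would be complete.

Let $y$ be a vertex of $B_{G'}(x,r)$. By (T2), $y$ is equal or adjacent in
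$G'$ to a tight vertex $y_0$, which is at distance at most $r+3$ from $x_0$.
By (T3), $G'$ contains a path of tight vertices from $x_0$ to $y_0$ of
length at most $\ell(r+3)$. Applying $(**)$ along this path, we find that
$y_0$ lies in $B_G(x,R-1)$, and then that $y$ lies in $B_G(x,R)$.

Thus $B_G(x,R)$ is an induced subgraph of $G'$ containing $B_{G'}(x,r)$. It
follows that $B_G(x,r)=B_{G'}(x,r)$. Since $x$ was arbitrary, $G\in\cG$ by
Lemma~\ref{lem-local}.

\smallskip
$(ii)$ Let $G,G'\in\cG$, with $G$ an induced subgraph of $G'$. Since $G$ is
connected and not complete, it contains a tight vertex of $G'$ by (T2).
Since $G$ has minimum degree at least $\kappa$, it contains all neighbors of
every tight vertex that it contains. By (T3) and (T2), $G=G'$.
\end{proof}

\subsection{The variable forbidden graph}

Let $h=10$ if $\kappa=3$, and $h=5$ if $\kappa=4$. For $i\geq1$, set
\[
Y_i=\Lambda(t+9,\underbrace{t,\ldots,t}_{i},t+9;\ h-1).
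\]

\begin{lemma}\label{lem-chain}
Let $w=w(j,N)\in\cW$, and let $M$ be a model of $Q(w)$. Then $G(M)$ is
$Y_i$-free if and only if $j=i$ or $N<i$.
\end{lemma}

\begin{proof}
We show that $G(M)$ contains an induced $Y_i$ if and only if $2\,1^i\,2$
occurs in $w$ as a string of consecutive symbols.

Suppose that this string occurs. Join the corresponding $i+2$ hubs in order
by standard paths. In $H(M)$ we obtain a path on which consecutive hubs are
at distance $h$. Add further edges at the hubs until the first and last hub
have degree $t+9$ and the others have degree $t$. Every spoked vertex on the
path has its spoke on the path, so the added edges are pendant. We obtain a
tree whose line graph is $Y_i$, and this line graph is an induced subgraph
of $G(M)$.

Conversely, suppose that $G(M)$ contains an induced $Y_i$. Each of its $i+2$
large cliques consists of edges of $H(M)$ at one hub. These hubs are
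distinct, since the cliques are pairwise nonadjacent. A connecting path of
$Y_i$ has $h$ vertices, so consecutive hubs are at distance at most $h$ in
$H(M)$, and thus at most $5$ in $M$. Every hub is at distance $2$ from the
ports of its piece, so consecutive hubs belong to adjacent pieces.

We have found a path on $i+2$ vertices in $Q(w)$. By the degrees of the
hubs, all its symbols are $1$ or $2$, and both its ends have symbol $2$.
These symbols occur only in the bottom row. There the blocks are separated
by zeros, so the path carries the string $2\,1^i\,2$.
\end{proof}

\section{Proofs of Theorems~\ref{thm-main}, \ref{thm-all} and \ref{thm-MS}}
\label{sec-proof}

We first prove a stronger statement: every $\Sigma_2$-set is the answer to
some classification problem with one variable forbidden graph.

\begin{theorem}\label{thm-universal}
Let $\kappa\in\{3,4\}$, and suppose that a $\kappa$-obstacle exists.
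\begin{itemize}
\item[$(a)$] For every $\Sigma_2$-set $A$, there are a finite family $\cF$
of connected graphs, with $\claw\in\cF$, and a computable sequence of clique
chains $Y_1,Y_2,\ldots$ such that, for every $i$,
\begin{itemize}
\item[$(i)$] there are infinitely many $\kappa$-connected
$(\cF\cup\{Y_i\})$-free graphs,
\item[$(ii)$] if $i\in A$, all but finitely many of them are
Hamilton-connected,
\item[$(iii)$] if $i\notin A$, infinitely many of them are not hamiltonian.
\end{itemize}
\item[$(b)$] The problem $\mathrm P(\kappa)$ is undecidable, and so is its
version for hamiltonicity.
\end{itemize}
\end{theorem}

\begin{proof}
$(a)$ Take $\cF$ from Lemma~\ref{lem-family} and $Y_i$ from
Lemma~\ref{lem-chain}. All members of $\cG$ are $\kappa$-connected and
$\cF$-free.

For $n\geq2$, color the consecutive vertices of a cycle of length $3n$ with
the colors $(0,x\bmod3,0)$, $x=0,\ldots,3n-1$. This graph is valid. If $M$
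is one of its models, then $G(M)$ contains no $K_t$, so it is $Y_i$-free.
This proves $(i)$.

Complete graphs are Hamilton-connected. Therefore
Lemmas~\ref{lem-family}, \ref{lem-ham}, \ref{lem-grid} and~\ref{lem-chain}
describe all $\kappa$-connected $(\cF\cup\{Y_i\})$-free graphs that are not
Hamilton-connected. They are exactly the graphs $G(M)$ in which $M$ is a
model of $Q(w)$ for a word $w\in\cW$ of one of the forms
\begin{equation}\label{eq-words}
w=w(i,N),\qquad\text{or}\qquad w=w(j,N)\ \text{ with }j<N<i.
\end{equation}
None of these graphs is hamiltonian. There are finitely many words of the
second form. Every word gives finitely many graphs, at least one, and their
orders tend to infinity with $N$. Now $(ii)$ and $(iii)$ follow
from~\eqref{eq-A}.

\smallskip
$(b)$ Let $K$ be a recursively enumerable set that is not recursive. Choose
a machine that never enters $q$ on inputs $i\notin K$, and eventually stays
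in $q$ forever on inputs $i\in K$. Apply the construction to this machine.

Let $\cE_i$ be the finite set of graphs $G(M)$ that arise from the words of
$\cW$ of the second form in \eqref{eq-words}. This set can be computed from
$i$. Hence so can the family
\[
\cF_i=\cF\cup\{Y_i\}\cup\cE_i ,
\]
since $\cF$ is a fixed finite family.

If $i\notin K$, then $\cW$ contains no word $w(i,N)$. By the description
above, every $\kappa$-connected $\cF_i$-free graph is Hamilton-connected.

If $i\in K$, then $w(i,N)\in\cW$ for all large $N$. We can therefore choose
a model $M$ of some $Q(w(i,N))$ such that $G(M)$ has more vertices than any
member of $\cE_i$. By Lemma~\ref{lem-family}$(ii)$, $G(M)$ is $\cE_i$-free.
It is thus a $\kappa$-connected $\cF_i$-free graph that is not hamiltonian.

An algorithm for either version of $\mathrm P(\kappa)$ would therefore
decide $K$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-main} and~\ref{thm-all}]
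The Petersen graph is a $3$-obstacle. For Theorem~\ref{thm-main}, apply
Theorem~\ref{thm-universal}$(a)$ to a $\Sigma_2$-set $A$ such that neither
$A$ nor its complement is recursively enumerable. Theorem~\ref{thm-all}
follows from Theorem~\ref{thm-universal}$(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-MS}]
If the conjecture is true, then by Theorem~\ref{known-equiv} the answer to
every instance of $\mathrm P(4)$ and $\mathrm P_\infty(4)$ is yes. If it is
false, there is a $4$-obstacle by Lemma~\ref{lem-obstacle}, and both
problems are undecidable by Theorem~\ref{thm-universal}.
\end{proof}

Parts $(ii)$ and $(iii)$ of Theorem~\ref{thm-universal}$(a)$, together with
part $(b)$, also give the three theorems for hamiltonicity.

\section{Concluding remarks}\label{sec-concluding}

\noindent\textbf{1.}
The exceptional graphs known for pairs are small. In general, their orders
have no computable bound. Let $\cF$ and $Y_i$ be given by
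Theorem~\ref{thm-universal}$(a)$ for $\kappa=3$ and a set $A$ that is
recursively enumerable but not recursive. Suppose that a computable function
$g$ satisfied the following: for each $i\in A$, every $3$-connected
$(\cF\cup\{Y_i\})$-free graph of order greater than $g(i)$ is
Hamilton-connected. By searching for a larger exception, we could then
enumerate the complement of $A$, which is impossible.

\medskip
\noindent\textbf{2.}
In Theorem~\ref{thm-main} the number of forbidden graphs is fixed, whereas
in Theorem~\ref{thm-all} it is not. This difference is unavoidable. For each
$k$, only finitely many inclusion-minimal families of at most $k$ graphs
make all $3$-connected graphs Hamilton-connected.

To see this, use the familiar argument for listing candidate pairs. Build a
minimal family one graph at a time. As long as the graphs chosen so far do
not suffice, fix a counterexample; one of its finitely many induced
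subgraphs must be added. The resulting search tree has finite degrees and
depth at most $k$. Thus a finite list exists for each $k$, but by
Theorem~\ref{thm-all} these lists cannot be computed from $k$.

\medskip
\noindent\textbf{3.}
For hamiltonicity, $3$ is the least connectivity at which
Theorem~\ref{thm-all} holds. Brousek \cite{Bro98} proved that every
nonhamiltonian $2$-connected claw-free graph has an induced subgraph of the
following form: two disjoint triangles $a_1a_2a_3$ and $b_1b_2b_3$, with
each pair $a_j,b_j$ joined by a triangle or by a path on at least three
vertices. These graphs are themselves $2$-connected, claw-free and
nonhamiltonian.

If the members of $\cF$ are connected and have at most $m$ vertices, it is
enough to test those of Brousek's graphs whose connecting paths have at most
$m+2$ vertices. So one can decide whether a finite family containing the
claw makes all $2$-connected graphs hamiltonian. If the Matthews--Sumner
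conjecture is true, then $3$ is the only connectivity $\kappa\geq2$ at which
this question is undecidable.

\medskip
\noindent\textbf{4.}
The family $\cF$ in Theorem~\ref{thm-main} is very large, and we have not
estimated its size. Let $k_0$ be the least integer such that
$\mathrm P_\infty(3)$ is undecidable for families of at most $k_0$ graphs.
Theorem~\ref{thm-main} shows that $k_0$ exists. The list of pairs in
\cite{KRSV} shows that $k_0\geq3$, whatever the answer for
$\{\claw,\Gamma_5\}$ may be. That pair remains open, and so does the
question whether $k_0=3$.

\begin{thebibliography}{99}
\small
\bibitem{Bed} P.~Bedrossian, Forbidden subgraph and minimum degree
conditions for hamiltonicity. Ph.D. thesis, Memphis State University, 1991.

\bibitem{Berger} R.~Berger, The undecidability of the domino problem.
Mem. Amer. Math. Soc. 66 (1966).

\bibitem{Braunfeld} S.~Braunfeld, The undecidability of joint embedding and
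joint homomorphism for hereditary graph classes. Discrete Math. Theor.
Comput. Sci. 21(2) (2019).

\bibitem{BFHTV} H.~Broersma, R.J.~Faudree, A.~Huck, H.~Trommel,
H.J.~Veldman, Forbidden subgraphs that imply Hamiltonian-connectedness.
J. Graph Theory 40 (2002), 104--119.

\bibitem{Bro98} J.~Brousek, Minimal 2-connected non-hamiltonian claw-free
graphs. Discrete Math. 191 (1998), 57--64.

\bibitem{Bro02} J.~Brousek, Forbidden triples for hamiltonicity.
Discrete Math. 251 (2002), 71--76.

\bibitem{Catlin} P.A.~Catlin, A reduction method to find spanning Eulerian
subgraphs. J. Graph Theory 12 (1988), 29--44.

\bibitem{FG} R.J.~Faudree, R.J.~Gould, Characterizing forbidden pairs for
hamiltonian properties. Discrete Math. 173 (1997), 45--60.

\bibitem{FGJ} R.J.~Faudree, R.J.~Gould, M.S.~Jacobson, Potential forbidden
triples implying hamiltonicity: for sufficiently large graphs.
Discuss. Math. Graph Theory 25 (2005), 273--289.

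\bibitem{FJ} H.~Fleischner, B.~Jackson, A note concerning some conjectures
on cyclically 4-edge connected 3-regular graphs. Ann. Discrete Math. 41
(1989), 171--177.

\bibitem{HNW} F.~Harary, C.St.J.A.~Nash-Williams, On eulerian and
hamiltonian graphs and line graphs. Canad. Math. Bull. 8 (1965), 701--709.

\bibitem{KRSV} A.~Kabela, Z.~Ryj\'a\v{c}ek, M.~Skyvov\'a, P.~Vr\'ana,
Every 3-connected $\{K_{1,3},\Gamma_3\}$-free graph is Hamilton-connected.
arXiv:2410.18309.

\bibitem{MS} M.M.~Matthews, D.P.~Sumner, Hamiltonian results in
$K_{1,3}$-free graphs. J. Graph Theory 8 (1984), 139--146.

\bibitem{R97} Z.~Ryj\'a\v{c}ek, On a closure concept in claw-free graphs.
J. Combin. Theory Ser. B 70 (1997), 217--224.

\bibitem{RV11} Z.~Ryj\'a\v{c}ek, P.~Vr\'ana, Line graphs of multigraphs and
Hamilton-connectedness of claw-free graphs. J. Graph Theory 66 (2011),
152--173.

\bibitem{Shao} Y.~Shao, Claw-free graphs and line graphs. Ph.D. thesis,
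West Virginia University, 2005.

\bibitem{Soare} R.I.~Soare, Recursively Enumerable Sets and Degrees.
Springer, 1987.
\end{thebibliography}

\end{document}
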